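\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\PP{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\sign{\operatorname{sign}}
\newcommand\fS{\mathfrak S}
\newcommand\cL{\mathcal L}
\newcommand\Uc{U^\circ}
\newcommand\ii{\mathrm i}
\newcommand\eps{\varepsilon}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\XX{\mathsf X}
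\newcommand\OO{\mathsf O}
\newcommand\Wp{W_{\mathsf p}}
\newcommand\Wg{W_{\mathsf g}}

\title[The signature of a random knot]
{The signature of a random knot is asymptotically a cyclic $U$-statistic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the asymptotic distribution of the signature of a random knot in the
Petaluma model and in the random grid model.
For a diagram of size $n$, the signature is of order $n$, and it equals
$-\frac12$ times the writhe with an error $O(n^{1/2}\log^6n)$ in every $L^p$.
For petal knots, the writhe is the degenerate cyclic $U$-statistic studied by
Even-Zohar (2017) and Janson (2025), and the limit is thus a weighted sum of
independent L\'evy areas.
A corresponding result holds for the Levine--Tristram signature at every root of
unity. It follows that these random knots are, with high probability, not slice.

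The main tool is a new concentration inequality for random permutations, which
allows a single transposition to have an effect of order $n$.
\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

Janson \cite{Janson} defined the \emph{cyclic $U$-statistic} with kernel $h$ as
\begin{align}\label{Uc}
 \sum_{i\in\mathbb Z_n}\sum_{1\le j<n/2}h(X_i,X_{i+j}),
\end{align}
where the $X_i$ are i.i.d., and found its asymptotic distribution for every
square integrable $h$.
The example behind this definition comes from knot theory.
A permutation $\tau$ of odd length $n$ encodes a knot by a \emph{petal diagram}
\cite{Adams}, and Even-Zohar \cite{writhe} showed that the writhe of this diagram
(the sum of the signs of its crossings) is
\begin{align}\label{Utau}
 \Uc(\tau):=\sum_{i\in\mathbb Z_n}\sum_{1\le j<n/2}
 \sgn\bigl(\tau(i)-\tau(i+j)\bigr).
\end{align}
For uniformly random $\tau$ this is a degenerate case of \eqref{Uc}; it is of
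order $n$ and has a non-normal limit.

The writhe, however, is a property of the diagram and not of the knot, and this
limit theorem gives by itself no information on the random knot.
We show that the same $U$-statistic nevertheless governs one of the basic knot
invariants, the \emph{signature} $\sigma$.
If $K_n$ is the random petal knot, then
\begin{align}\label{main0}
 \sigma(K_n)=-\tfrac12\Uc(\tau)+O\bigl(n^{1/2}\log^6n\bigr)
\end{align}
in every $L^p$ with $p<\infty$, and thus $\sigma(K_n)/n$ has an explicit
non-normal limit.
We prove this also for the Levine--Tristram signatures at all roots of unity, and
for random grid knots; see Theorem~\ref{Tmain}.
In particular, in both models the knot is with high probability chiral and of
infinite order in the concordance group, and its $4$-genus and unknotting number
are at least of order $n$ (Corollary~\ref{Cmain}).

Earlier work on the distribution of invariants in these models has mainly dealt
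with invariants of finite type, which are sums over bounded sets of crossings and
are therefore accessible by moment calculations; see \cite{EHLN1,EHLN2,writhe} and
the survey \cite{survey}.
The signature is not of finite type, and we know of no previous result on its
distribution, or even its order of magnitude, in either model.
Normal limits for the signature are known for some knots with a bounded number of
strands, namely $2$-bridge knots \cite{Baker} and closures of random positive
$3$-braids \cite{DT}; the latter result uses the central limit theorem for
quasimorphisms in \cite{BH}.

The closest precedent for \eqref{main0} is a theorem of Gambaudo and Ghys
\cite{GG1}: the signature of a long orbit of an ergodic volume-preserving flow is
asymptotically proportional to the helicity, which is an asymptotic linking
number. See also \cite{Baader}, and \cite{TMK} for a numerically observed
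correlation between writhe and signature.
That theorem is a law of large numbers on the scale of the number of crossings,
which is $n^2$ here, and on that scale both sides of \eqref{main0} vanish.
Moreover, no deterministic estimate can yield our limit theorem, since the unknot
has diagrams of size $n$ with writhe of order $n$.

Our proof shows that $\sigma+\frac12\Uc$ is concentrated; its mean is $0$ by
symmetry. A transposition may change order $n$ crossings, so the method of bounded
differences gives only the useless error $n^{3/2}$.
We use instead two finer properties, proved in Section~\ref{Stop}.
First, rearranging the $k$ points of the permutation that lie in a rectangle has
an effect that is almost linear in $k$.
Secondly, two pairs of adjacent points can be exchanged, over any distance, with
bounded effect.
In Section~\ref{Sconc} we show that the first property makes the kernel of order 2
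in the Hoeffding decomposition small, and that the second property then forces the
kernel of order 1 to be small too.
This remains true when an initial part of the permutation is given, and a
martingale inequality applies. That section uses no topology.
The two parts are combined in Section~\ref{Sproof}.
Section~\ref{Sopen} lists some open problems, and Appendix~\ref{AA} treats the
writhe of a random grid knot.

\subsection{Grid knots}
Let $\tau$ and $\nu$ be permutations of $[n]:=\{1,\dots,n\}$.
The \emph{grid diagram} $G(\tau,\nu)$ has an $\XX$-mark at each point
$(i,\tau(i))$ and an $\OO$-mark at each point $(i,\nu(i))$.
In each column we draw a segment from $\XX$ to $\OO$, in each row we draw a segment
from $\OO$ to $\XX$, and vertical segments pass over horizontal ones.
(Two coinciding marks stand for a small circle without crossings.)
This is a diagram of an oriented link, and the link is unchanged by cyclic shifts
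of the columns \cite{Cromwell}. It is a knot if and only if $\nu^{-1}\tau$ is an
$n$-cycle.

In the \emph{grid model}, we choose $(\tau,\nu)$ uniformly among the pairs that give
a knot. We then let $K_n$ be this knot and $w_n$ the writhe of $G(\tau,\nu)$.

\subsection{Petal knots}
Let $n=2m+1$. A petal diagram has $n$ straight strands through a common point,
joined by $n$ loops. If the strands are numbered cyclically by their directions,
then strand $i$ is followed along the knot by strand $i+m$, and the knot is
determined by the heights $\tau(i)$ of the strands.
Flattening each loop into a vertical half-plane gives an arc presentation
\cite[Section 3]{Adams}, and thus a grid diagram, namely
\begin{align}\label{Gtau}
 G_\tau:=G(\tau,\nu)\qquad\text{with}\qquad \nu(i+m):=\tau(i),\quad i\in\mathbb Z_n.
\end{align}
We take \eqref{Gtau} as our definition.
In the \emph{Petaluma model} \cite{EHLN1}, $\tau$ is uniformly random.
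We then let $K_n$ be the knot given by $G_\tau$, and $w_n:=\Uc(\tau)$;
in this model $n$ is always odd.

\begin{remark}
Numbering the strands in the opposite direction, as in \cite{writhe}, replaces the
knot by its mirror image and changes the sign of its writhe.
No distribution is affected.
\end{remark}

\section{Preliminaries}\label{Sprel}

\subsection{Some notation}\label{SSnot}
We always have $n\ge3$. The letter $C$ denotes absolute constants, which may change
from one occurrence to the next. In Sections \ref{Sprel} and
\ref{Sconc}--\ref{Sproof}, the constants implicit in $O(\cdot)$ are absolute too.
We write $\norm{\cdot}_p$ for the $L^p$-norm and $\cL(\cdot)$ for the distribution
of a random variable, and $\fS_n$ for the set of permutations of $[n]$.

A \emph{cell} is a point $(i,j)\in[n]^2$; it lies in column $i$ and row $j$.
A \emph{rectangle} is a product of two (possibly empty) intervals in $[n]$.
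We identify a bijection $\xi$ between two subsets of $[n]$ with the set of cells
$(i,\xi(i))$, called its \emph{marks}, and we let $N_\xi(S)$ be the number of marks
in a set $S$. A transposition changes $N_\xi(A\times B)$ by at most 1, for any sets
$A$ and $B$. Two bijections, or two grid diagrams, \emph{differ only inside $S$} if
they have the same marks outside $S$.

Let $E=\{e+1,\dots,e+q\}$ and $E'=\{e'+1,\dots,e'+q\}$ be disjoint intervals of
columns, and let $J_1$ and $J_2$ be disjoint intervals of rows.
Suppose that $\tau\in\fS_n$ is increasing on $E$ and on $E'$, with
$\tau(E)\subseteq J_1$ and $\tau(E')\subseteq J_2$.
Interchanging $\tau(e+l)$ and $\tau(e'+l)$ for all $l\in[q]$ is then called a
\emph{$q$-exchange}. Its \emph{frame} is the set $I\times(J_1\cup J_2)$, where $I$
is the smallest interval containing $E\cup E'$.
Note that the rows between $J_1$ and $J_2$ do not belong to the frame, and that the
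inverse operation is a $q$-exchange with the same frame.

If $Y$ is hypergeometric with mean $\mu$, then
$\E e^{sY}\le\exp(\mu(e^s-1))$ for real $s$, by \cite[Theorem 4]{Hoeffding}.
Taking $s=\pm1$, we obtain
\begin{align}\label{hyp}
 \PP(Y\ge2\mu+t)\le e^{-t},\qquad \PP(Y\le\mu/2-t)\le e^{-t},\qquad t\ge0.
\end{align}

\subsection{Signatures}\label{SSsign}
All links are oriented. Let $0<\theta<1$ and $\omega:=e^{2\pi\ii\theta}$.
If $V$ is a Seifert matrix of a link $L$, then the
\emph{Levine--Tristram signature} $\sigma_\theta(L)$ is the signature of the
Hermitian matrix $(1-\omega)V+(1-\bar\omega)V^{\mathsf T}$.
The classical signature is $\sigma:=\sigma_{1/2}$, and our sign convention gives
$\sigma=-2$ for the right-handed trefoil. We put
\begin{align}\label{kappa}
 \kappa=\kappa_\theta:=2\theta(1-\theta)\le\tfrac12 .
\end{align}
We use the following known facts; see \cite{Tristram} and the survey \cite{Conway}
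for the first three.
\begin{enumerate}
\item[(S1)] $\sigma_\theta$ is additive under split unions and changes sign under
mirror images.
\item[(S2)] An oriented saddle move (band move), for example the oriented smoothing
of a crossing, changes $\sigma_\theta$ by at most 1.
(Suitable Seifert matrices differ by at most one row and one column.)
\item[(S3)] For knots, $\sigma$ is a homomorphism on the topological concordance
group, and $|\sigma|\le2g_4\le2u$, where $g_4$ is the topological $4$-genus and $u$
is the unknotting number.
\item[(S4)] To every closed oriented $3$-manifold $M$ with a character
$\chi:H_1(M)\to U(1)$ there is associated a real number $\rho(M,\chi)$, which is
additive over components and changes sign with the orientation.
If $M=\partial Y$ for a compact oriented $4$-manifold $Y$ to which $\chi$ extends,
then $\rho(M,\chi)=\sign(Y)-\sign_\chi(Y)$, the difference between the signatures of
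the ordinary and the $\chi$-twisted intersection forms \cite[Theorem 2.4]{APS}.
\item[(S5)] Let $\theta$ be rational. If $M$ is obtained by surgery on a framed link
$L$ with linking matrix $A$, and $\chi$ maps every meridian of $L$ to $\omega$, then
\begin{align}\label{CG}
 -\rho(M,\chi)=\sigma_\theta(L)-\sign(A)+\kappa\sum_{i,j}A_{ij}.
\end{align}
This is \cite[Lemma 3.1]{CG}; see \cite{Toffoli} for this formulation.
\end{enumerate}

For a link diagram $D$ with writhe $w(D)$, we define the \emph{defect}
\begin{align}\label{delta}
 \delta(D):=\sigma_\theta(D)+\kappa\,w(D).
\end{align}
It is invariant under regular isotopy, in particular under the braid relations.
By (S1), it is additive under disjoint unions and changes sign if all crossings are
switched. By (S2), it changes by at most 3 under a planar saddle move, or when one
crossing is smoothed or switched.

\subsection{Local statistics}\label{SSlocal}
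A function of a grid diagram is \emph{local} if it is a sum of one term for each
mark, where this term is $O(1)$ and depends only on the mark and on the other marks
in its row and column.
If $k$ marks are moved, a local function changes by $O(k)$.

For a mark $z$, let $(x_z,y_z)$ be its position, and let $\eps_z:=1$ for an
$\XX$-mark and $\eps_z:=-1$ for an $\OO$-mark. Summing over ordered pairs of marks,
define
\begin{align}\label{Q}
 Q(G):=-\tfrac14\sum_{z,z'}\eps_z\eps_{z'}\sgn(x_z-x_{z'})\sgn(y_z-y_{z'}).
\end{align}

\begin{lemma}\label{Llocal}
The differences $w(G)-Q(G)$ and $\Uc(\tau)-Q(G_\tau)$ are local functions of $G$
and $G_\tau$, respectively.
\end{lemma}

\begin{proof}
Let $a_x$ be the direction of the segment in column $x$ ($+1$ for up) and $b_y$ the
direction of the segment in row $y$ ($+1$ for right), with direction 0 for a segment
of length 0. A crossing at $(x,y)$ has sign $-a_xb_y$.
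The sum $\frac12\sum_{x_z=x}\eps_z\sgn(y-y_z)$ equals $a_x$, $\frac12a_x$ or $0$,
according as $(x,y)$ is in the interior of the vertical segment, at one of its ends,
or outside it. The same holds for $\frac12\sum_{y_{z'}=y}\eps_{z'}\sgn(x_{z'}-x)$,
$b_y$ and the horizontal segment. Multiplying, and summing over $(x,y)$, we find
\begin{align}\label{wQ}
 w(G)=Q(G)+\tfrac14\sum_za_{x_z}b_{y_z}.
\end{align}

Next, consider $G_\tau$. For $1\le j\le m$, let $c_1,\dots,c_4\in[n]$ be congruent
to $i$, $i+j$, $i+m$, $i+j+m$. The terms in \eqref{Q} with one mark in row $\tau(i)$
and one in row $\tau(i+j)$ add up to $-\frac12s\cdot\sgn(\tau(i)-\tau(i+j))$, where
\begin{align*}
 s:=\sgn(c_1-c_2)+\sgn(c_2-c_3)+\sgn(c_3-c_4)+\sgn(c_4-c_1).
\end{align*}
This sum is invariant under cyclic shifts of $[n]$. Taking $i=1$, we see that $s=-2$
for $j<m$ and $s=-1$ for $j=m$. Hence
$\Uc(\tau)-Q(G_\tau)=\frac12\sum_i\sgn(\tau(i)-\tau(i+m))=\frac12\sum_xa_x$.
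\end{proof}

\subsection{Two distributions}
Let $\eta_k$ be independent copies of L\'evy's stochastic area, which has the
characteristic function $1/\cosh t$, and let $L_{kl}$ be independent Laplace
variables, with the characteristic function $1/(1+t^2)$. Define
\begin{align}\label{W}
 \Wp:=\sum_{k=1}^\infty\frac{\eta_k}{\pi k},
 \qquad
 \Wg:=\sum_{k,l=1}^\infty\frac{L_{kl}}{\pi^2kl}.
\end{align}
The sums converge in $L^2$, with $\Var\Wp=\frac16$ and $\Var\Wg=\frac1{18}$, and
\begin{align}
 \E e^{\ii t\Wp}=\prod_{k=1}^\infty\frac1{\cosh(t/\pi k)},
 \qquad
 \E e^{\ii t\Wg}=\prod_{k=1}^\infty\frac{t/\pi k}{\sinh(t/\pi k)}.
\end{align}
Both distributions are symmetric and absolutely continuous, and neither is normal.
We let $W$ mean $\Wp$ in the Petaluma model and $\Wg$ in the grid model.

\section{Background: the writhe}\label{Swrithe}

\begin{theorem}\label{Twrithe}
In both models, as $n\to\infty$, we have $w_n/n\dto W$, with convergence of the
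first two moments.
\end{theorem}

For the Petaluma model this is due to Even-Zohar
\cite[Theorem 1 and Corollary 2]{writhe}; the form \eqref{W} of the limit is
obtained in \cite[Example 8.5]{Janson} from the general theorem for \eqref{Uc}.
For the grid model it follows by the standard method for degenerate $U$-statistics,
and we claim no originality for it; a proof is included in Appendix~\ref{AA}.
(See \cite{Doig} for simulations.)

\section{Signatures of random knots}\label{Smain}

We can now state the main result.

\begin{theorem}\label{Tmain}
Consider the Petaluma model or the grid model, and let $\theta\in(0,1)$ be rational,
with denominator $q$.
\begin{enumerate}
\item For $n\ge3$ and $1\le p\le2\log n$,
\begin{align}\label{tmain1}
 \bigl\lVert\sigma_\theta(K_n)+2\theta(1-\theta)\,w_n\bigr\rVert_p
 \le Cq^3n^{1/2}\log^6n.
\end{align}
\item As $n\to\infty$,
\begin{align}\label{tmain2}
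 n^{-1}\sigma_\theta(K_n)\dto-2\theta(1-\theta)\,W,
\end{align}
with convergence of the first two moments.
This holds jointly with $w_n/n\dto W$, and jointly for any finite set of rational
$\theta$, with the same $W$.
\item In particular, $\sigma(K_n)/n\dto\frac12W$, and
\begin{align}\label{tmain3}
 \Var\sigma(K_n)\sim
 \begin{cases}
  n^2/24&\text{in the Petaluma model},\\
  n^2/72&\text{in the grid model}.
 \end{cases}
\end{align}
\end{enumerate}
\end{theorem}

Part (i) is proved in Sections~\ref{Sconc}--\ref{Sproof}.
Parts (ii) and (iii) follow from (i) with $p=2$, Theorem~\ref{Twrithe}, and the
symmetry of $W$.

\begin{corollary}\label{Cmain}
In both models, the following holds as $n\to\infty$.
\begin{enumerate}
\item With probability tending to $1$, $K_n$ is chiral and has infinite order in the
topological concordance group; in particular, it is not slice.
\item The probability that two independent copies of $K_n$ are concordant tends
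to~$0$.
\item For every $x>0$,
\begin{align}
 \liminf_{n\to\infty}\PP\bigl(u(K_n)\ge g_4(K_n)>xn\bigr)\ge\PP(|W|>4x),
\end{align}
and the right-hand side tends to $1$ as $x\to0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Since $W$ has no atoms, Theorem~\ref{Tmain}(iii) shows that
$\sup_s\PP(\sigma(K_n)=s)\to0$. This gives (i) and (ii), by (S1) and (S3).
Part (iii) follows from $|\sigma(K_n)|/n\dto|W|/2$ and (S3).
\end{proof}

\begin{remark}
Eliminating $w_n$ from \eqref{tmain1} gives a statement on the knot type alone:
$\sigma_\theta(K_n)=4\theta(1-\theta)\sigma(K_n)$, up to an error of the same size as
in \eqref{tmain1}.
Thus, at rational points, the signature function of a random knot is asymptotically
a parabola of random height. A parabola appears also for large torus knots
\cite{GG2}.
\end{remark}

\section{A concentration inequality}\label{Sconc}

In the following theorem, $\Lambda$ is an allowance for irregular permutations.
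It will be of order $\log n$ in our applications, and the reader may first think of
the case $\Lambda=0$.

\begin{theorem}\label{Tconc}
Let $q\ge1$. Let $f:\fS_n\to\mathbb R$ and $\Lambda:\fS_n\to[0,\infty)$, where
$\Lambda$ changes by at most $1$ under a transposition. Suppose that
\begin{align}\label{lip}
 |f(\tau)-f(\tau')|\le N_\tau(S)+\Lambda(\tau)
\end{align}
in each of the following two situations.
\begin{enumerate}
\item[\textup{(A)}] $S$ is a rectangle, and $\tau$ and $\tau'$ differ only inside
$S$.
\item[\textup{(B)}] $\tau'$ is obtained from $\tau$ by a $q$-exchange with frame $S$.
\end{enumerate}
Then, for the uniform distribution on $\fS_n$ and every $p\ge2$,
\begin{align}\label{tconc}
 \norm{f-\E f}_p\le Cq\sqrt{pn}\,\log^2n\,\bigl(q+\log n+\norm\Lambda_p\bigr).
\end{align}
\end{theorem}

We need two lemmas. The first shows that the information on where one mark lies can
be altered by a few rearrangements, each of which is usually small.

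Let $A,B\subseteq[n]$ with $|A|=|B|$, and fix $i\in A$.
For nonempty $J\subseteq B$, let $\mu_J$ be the uniform distribution on the
bijections $\xi:A\to B$ with $\xi(i)\in J$, and write $\mu_j:=\mu_{\{j\}}$.
A \emph{step} is a random triple $(\xi,\xi',R)$ with the following properties:
each of $\xi$ and $\xi'$ has a distribution of the form $\mu_J$;
$R$ is a rectangle whose columns lie between $\min A$ and $\max A$;
$\xi$ and $\xi'$ differ only inside $R$;
and $T:=N_\xi(R)=N_{\xi'}(R)$ satisfies
\begin{align}\label{tail}
 \PP(T>t)\le t^{-1/2},\qquad t=1,2,\dots.
\end{align}

\begin{lemma}\label{Lstep}
For any $j,k\in B$, the signed measure $\mu_j-\mu_k$ is the sum of
$\cL(\xi)-\cL(\xi')$ over at most $C\log n$ steps.
\end{lemma}

\begin{proof}
Start with the set $J$ of all elements of $B$ from $j$ to $k$, inclusive.
We shrink $J$ to $\{j\}$ by at most $2\log_2n$ operations $J\to J'$: if $\ell:=|J|$
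is odd we remove the element farthest from $j$, and if $\ell$ is even we keep the
half nearest to $j$. In the same way we can shrink $J$ to $\{k\}$.
A reversed step is a step, so it suffices to construct, for each operation, a step
with $\xi\sim\mu_J$ and $\xi'\sim\mu_{J'}$. Let $\xi\sim\mu_J$.

Suppose that $\ell$ is odd. If $\xi(i)\in J'$, let $\xi':=\xi$ and $R:=\emptyset$.
Otherwise, interchange the row $\xi(i)$ with a uniformly random row in $J'$, and let
$R$ be the smallest rectangle containing $A\times J$.
Then $\xi'\sim\mu_{J'}$. Moreover, $T=\ell$ with probability $1/\ell$, and otherwise
$T=0$, so \eqref{tail} holds.

Suppose that $\ell$ is even; we then use the reflection principle.
Order $A$ by the distance from $i$, breaking ties in a fixed way, and list in this
order the $\ell$ marks with rows in $J$. The first of them is in column $i$.
Give a mark the value $+1$ if its row is in $J'$ and $-1$ otherwise, and let $S_t$ be
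the sum of the first $t$ values.
Given $\xi^{-1}(J)$, the restriction of $\xi$ to this set is a uniformly random
bijection onto $J$. Hence the values form a uniformly random arrangement of $\ell/2$
signs of each kind. Let $T\le\ell$ be the first $t\ge1$ with $S_t=0$.
The values are negatively correlated, so $\E S_t^2\le t$, and the ballot theorem
\cite[Section III.1]{Feller} yields
\begin{align}
 \PP(T>t)=\E|S_t|/t\le t^{-1/2},\qquad 1\le t\le\ell.
\end{align}

Among the first $T$ marks, interchange the rows of the $s$th positive and the $s$th
negative mark, for every $s$. This changes the signs of the first $T$ values.
It is therefore an involution, and it maps $\{\xi:\xi(i)\in J\setminus J'\}$ onto
$\{\xi:\xi(i)\in J'\}$. Let $\xi'$ be the image of $\xi$ if $\xi(i)\notin J'$, and
let $\xi':=\xi$ otherwise; then $\xi'\sim\mu_{J'}$.
Let $R$ be the product of the smallest interval containing the columns of the first
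$T$ marks and the smallest interval containing $J$.
By the choice of the order, $R$ contains these $T$ marks and no others.
\end{proof}

Let $\gamma$ be a \emph{partial permutation}, i.e., a bijection between two subsets
of $[n]$. The rows and columns that it does not use are \emph{free}, and
$\gamma+z$ denotes $\gamma$ with the mark $z$ added.
Let $\E_\gamma$ be the expectation for a uniformly random permutation containing
$\gamma$, and let
\begin{align}
 F(\gamma):=\E_\gamma f.
\end{align}
If $\tau$ is uniform among the permutations containing $\gamma$, and we create a mark
at $z$ by (at most) one transposition, then the result is uniform among the
permutations containing $\gamma+z$. Hence
\begin{align}\label{plant}
 \E_{\gamma+z}\Lambda\le\E_\gamma\Lambda+1.
\end{align}

The next lemma is the central estimate. The variable $T$ in \eqref{tail} may have a
mean as large as $n^{1/2}$, but the minimum of two independent such variables has
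mean $O(\log n)$. We obtain the independence by splitting the marks into two colours.

\begin{lemma}\label{Lsecond}
Let $f$ and $\Lambda$ be as in Theorem~\ref{Tconc}; only \textup{(A)} is needed.
Let $\gamma+z+z'$ be a partial permutation, with $z\ne z'$ not in $\gamma$, and
suppose that at most $r$ marks of $\gamma$ lie between its first and last free
columns. Then
\begin{multline}\label{lsecond}
 \bigl|F(\gamma+z+z')-F(\gamma+z)-F(\gamma+z')+F(\gamma)\bigr|\\
 \le C\log^2n\,\bigl(r+\log n+\E_\gamma\Lambda\bigr).
\end{multline}
\end{lemma}

\begin{proof}
Let $\lambda:=r+\log n+\E_\gamma\Lambda$, and let $d$ be the number of free columns
of $\gamma$. Subtracting a constant from $f$, we may assume $F(\gamma)=0$.
Write $z=(i,j)$ and $z'=(i',j')$. For free rows $k\ne k'$, let
$F(k,k'):=F(\gamma+(i,k)+(i',k'))$, and let $F(k,k):=0$.
Any two permutations containing $\gamma$ differ only inside a rectangle with at most
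$d+r$ marks. Thus, by (A),
\begin{align}\label{crude}
 |F(k,k')|\le d+\lambda .
\end{align}
In particular, we may assume $d\ge6$.

\smallskip\emph{Reduction to four distinct rows.}
Define
\begin{align}\label{Dkk}
 D(k,k'):=F(j,j')-F(j,k')-F(k,j')+F(k,k').
\end{align}
When $k$ and $k'$ run independently over the free rows, the averages of $F(j,k')$,
$F(k,j')$ and $F(k,k')$ are $1-1/d$ times $F(\gamma+z)$, $F(\gamma+z')$ and
$F(\gamma)$. Furthermore, $j,j',k,k'$ are distinct except for a fraction at most
$5/d$ of the pairs $(k,k')$. By \eqref{crude}, it therefore suffices to show that
$|D(k,k')|\le C\lambda\log^2n$ when $j,j',k,k'$ are distinct. Fix such rows.

\smallskip\emph{Two colours.}
Choose, uniformly and independently, a set $A_1$ of $\lfloor d/2\rfloor$ free columns
with $i\in A_1$ and $i'\notin A_1$, and a set $B_1$ of $\lfloor d/2\rfloor$ free rows
with $j,k\in B_1$ and $j',k'\notin B_1$.
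Let $A_2$ and $B_2$ consist of the other free columns and rows; we call these sets the
\emph{colouring}. Two bijections $\xi_s:A_s\to B_s$ ($s=1,2$) form together with
$\gamma$ a permutation $\tau$, and we write $f(\xi_1,\xi_2):=f(\tau)$.
Let $\mu^1_J$ and $\mu^2_J$ be the measures in Lemma~\ref{Lstep} for $(A_1,B_1,i)$
and $(A_2,B_2,i')$.

Suppose that, given the colouring, $(\xi_1,\xi_2)\sim\mu^1_j\times\mu^2_{j'}$.
Then $(A_1,B_1,\tau)$ is uniform over its possible values. Since
$A_1=\tau^{-1}(B_1)$, these correspond bijectively to the pairs of an admissible
$B_1$ and an arbitrary $\tau\supseteq\gamma+(i,j)+(i',j')$.
Hence $\tau$ is uniform among these permutations, and is independent of $B_1$.
The same holds for the other three terms in \eqref{Dkk}, and thus
\begin{align}\label{Dint}
 D(k,k')=\E\int f\,\mathrm d\bigl((\mu^1_j-\mu^1_k)\times(\mu^2_{j'}-\mu^2_{k'})\bigr),
\end{align}
where the expectation is over the colouring.

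Taking the maximum over all rectangles $R$ and $s\in\{1,2\}$, define
\begin{align}
 \Gamma(\xi_1,\xi_2):=\max_{R,s}
 \bigl(N_{\xi_1}(R)+N_{\xi_2}(R)-6N_{\xi_s}(R)\bigr)\ge0 .
\end{align}
Still let $(\xi_1,\xi_2)\sim\mu^1_j\times\mu^2_{j'}$, and condition on $\tau$.
If $R$ contains $N$ marks of $\tau\setminus\gamma$, then, disregarding the four rows
with prescribed colours, we see that $N_{\xi_s}(R)$ is at least a hypergeometric
variable with mean at least $(N-4)/3$.
By \eqref{hyp}, $\PP(\Gamma\ge4+6t)\le2n^4e^{-t}$, and so $\E\Gamma\le C\log n$.
Thus, using also \eqref{plant}, the function
$H:=\int(\Lambda+\Gamma)\,\mathrm d(\mu^1_j\times\mu^2_{j'})$ of the colouring
satisfies
\begin{align}\label{EH}
 \E H\le C\lambda .
\end{align}
For a fixed colouring, any $\mu^1_J\times\mu^2_{J'}$ can be coupled to
$\mu^1_j\times\mu^2_{j'}$ using at most one transposition in each colour, and a
transposition changes $\Lambda+\Gamma$ by $O(1)$. Hence, for all $J$ and $J'$,
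\begin{align}\label{HJ}
 \int(\Lambda+\Gamma)\,\mathrm d(\mu^1_J\times\mu^2_{J'})\le H+C.
\end{align}

\smallskip\emph{Two independent steps.}
Fix the colouring and apply Lemma~\ref{Lstep} to both factors in \eqref{Dint}.
The integral becomes a sum of $O(\log^2n)$ terms $\E Z$, where
\begin{align}
 Z:=f(\xi_1,\xi_2)-f(\xi_1',\xi_2)-f(\xi_1,\xi_2')+f(\xi_1',\xi_2')
\end{align}
and $(\xi_s,\xi_s',R_s)$, $s=1,2$, are independent steps. Let $T_s:=N_{\xi_s}(R_s)$,
and let $\Sigma$ be the sum of $\Lambda+\Gamma$ over the four permutations that occur
in $Z$. Each of these permutations has at most $r+6T_s+\Gamma$ marks in $R_s$.
We may regard $Z$ as two differences in the first variable, or as two differences in
the second variable. Applying (A) in both ways, we obtain
\begin{align}
 |Z|\le12\min(T_1,T_2)+2r+\Sigma .
\end{align}
By \eqref{tail} and independence,
$\E\min(T_1,T_2)\le1+\sum_{t=1}^nt^{-1}\le C\log n$.
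Together with \eqref{HJ}, this gives $\E|Z|\le C(\log n+r+H)$.
The result follows by \eqref{Dint} and \eqref{EH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tconc}]
As in Maurey's method \cite{Maurey}, we expose $\tau(1),\tau(2),\dots$ in order.
Fix $i$, and let $\alpha$ be a partial permutation whose free columns are
$i,\dots,n$. In this proof, ``free'' refers to $\alpha$. Let
\begin{align}
 \lambda:=q+\log n+\E_\alpha\Lambda,
 \qquad
 v(z):=F(\alpha+z)-F(\alpha),
\end{align}
for cells $z$ with free row and column. The average of $v$ over any free row or free
column is 0. We shall show that, for every free row $j$,
\begin{align}\label{incr}
 |v(i,j)|\le Cq\lambda\log^2n .
\end{align}

Interchanging two free columns $c<c'$ is a bijection from the permutations
containing $\alpha+(c,j)$ to those containing $\alpha+(c',j)$, and it acts only
inside $[c,c']\times[n]$. Similarly, interchanging two free rows $j<j'$ acts only
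inside $[i,n]\times[j,j']$, which contains one mark for each free row in $[j,j']$.
Hence, by (A) and \eqref{plant},
\begin{align}
 |v(c,j)-v(c',j)|&\le C\lambda &&\text{if }c'-c\le2q,\label{near1}\\
 |v(c,j)-v(c,j')|&\le C\lambda &&\text{if $[j,j']$ has at most $2q$ free rows}.
 \label{near2}
\end{align}

Next, let $\alpha_l:=\alpha+z_1+\dots+z_l$, $0\le l\le2q$, be partial permutations.
Telescoping twice,
\begin{multline*}
 F(\alpha_{2q})-F(\alpha)-\sum_{l=1}^{2q}v(z_l)\\
 =\sum_{1\le k<l\le2q}
 \bigl(F(\alpha_{k}+z_l)-F(\alpha_{k})-F(\alpha_{k-1}+z_l)+F(\alpha_{k-1})\bigr).
\end{multline*}
Lemma~\ref{Lsecond} applies to each term, with $\gamma=\alpha_{k-1}$ and $r=2q$.
Using \eqref{plant}, we obtain
\begin{align}\label{additive}
 F(\alpha_{2q})=F(\alpha)+\sum_{l=1}^{2q}v(z_l)+O\bigl(q^2\lambda\log^2n\bigr).
\end{align}

We claim that, for every free column $i'$ and all free rows $j$ and $j'$,
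\begin{align}\label{four}
 \bigl|v(i,j)+v(i',j')-v(i,j')-v(i',j)\bigr|\le Cq\lambda\log^2n .
\end{align}
We may assume $j<j'$. By \eqref{near1} and \eqref{near2}, we may also assume that
$i'-i>2q$ and that $[j,j']$ contains more than $2q$ free rows.
Let $E$ and $E'$ be the first $q$ and the last $q$ columns in $[i,i']$, and let $K$
and $K'$ be the first $q$ and the last $q$ free rows in $[j,j']$.
Let $\gamma$ be $\alpha$ extended by the increasing maps $E\to K$ and $E'\to K'$, and
let $\gamma'$ be $\alpha$ extended by the increasing maps $E\to K'$ and $E'\to K$.
A $q$-exchange maps the permutations containing $\gamma$ bijectively onto those
containing $\gamma'$. If we take $J_1$ and $J_2$ to be the smallest intervals
containing $K$ and $K'$, then its frame contains exactly $2q$ marks.
Thus (B) and \eqref{plant} give $|F(\gamma)-F(\gamma')|\le C\lambda$.
On the other hand, by \eqref{near1}--\eqref{additive},
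\begin{align}
 F(\gamma)-F(\gamma')=q\bigl(v(i,j)+v(i',j')-v(i,j')-v(i',j)\bigr)
 +O\bigl(q^2\lambda\log^2n\bigr).
\end{align}
This proves \eqref{four}. Averaging \eqref{four} over $i'$ and $j'$ yields
\eqref{incr}.

Finally, $f-\E f=\sum_{i=1}^nY_i$, where the martingale difference $Y_i$ is
$v(i,\tau(i))$, with $\alpha$ consisting of the first $i-1$ marks of $\tau$.
Conditional expectations are contractions in $L^p$, so \eqref{incr} gives
$\norm{Y_i}_p\le Cq\log^2n\,(q+\log n+\norm\Lambda_p)$.
Now \eqref{tconc} follows from the martingale inequality
$\norm{\sum_iY_i}_p^2\le(p-1)\sum_i\norm{Y_i}_p^2$, valid for $p\ge2$
\cite[Theorem 2.1]{Rio}.
\end{proof}

\section{Changing a grid diagram}\label{Stop}

In this section $\theta$ is rational, with denominator $q$. We show that the defect
\eqref{delta} has the two properties required in Theorem~\ref{Tconc}.

\begin{theorem}\label{Ttop}
Let $G$ and $G'$ be grid diagrams of size $n$.
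\begin{enumerate}
\item If $G$ and $G'$ differ only inside a rectangle that contains $k$ marks of $G$
(of both types), then $|\delta(G)-\delta(G')|\le Cqk\log^2n$.
\item If $G'$ is obtained from $G$ by a $q$-exchange of $\XX$-marks or of
$\OO$-marks, and the frame contains $k$ marks of $G$ (of both types), then
$|\delta(G)-\delta(G')|\le Cqk$.
\end{enumerate}
\end{theorem}

A \emph{bundle} in a diagram is a set of adjacent parallel strands. Its \emph{flux}
is the number of strands, counted with signs according to their orientations, and
the bundle is \emph{neutral} if $q$ divides the flux.
Our first lemma is a standard consequence of the Casson--Gordon formula; it is the
source of the assumption that $\theta$ is rational.

\begin{lemma}\label{Ltwist}
If $L'$ is obtained from $L$ by a right-handed full twist of a neutral bundle with
flux $l$, then $|\sigma_\theta(L')-\sigma_\theta(L)+\kappa l^2|\le4$.
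\end{lemma}

\begin{proof}
Frame $L$ so that all row sums of the linking matrix $A$ vanish, and let $M$ be the
result of surgery. Then there is a character $\chi$ of $H_1(M)$ that maps each
meridian to $\omega$.
Let $c$ be a circle around the bundle, and let $b$ be the vector of its linking
numbers with the components of $L$. The entries of $b$ add up to $l$, so
$\chi(c)=\omega^l=1$. Hence $\chi$ extends to the cobordism $Y$ obtained from
$M\times[0,1]$ by attaching a $2$-handle along $c$ with framing $-1$.
Blowing down $c$ shows that the other end $M'$ of $Y$ is given by surgery on $L'$
with linking matrix $A':=A+bb^{\mathsf T}$, and each meridian is still mapped
to $\omega$.

With ordinary as well as twisted coefficients, the image of $H_2(M)$ in $H_2(Y)$ has
codimension at most 1 and lies in the radical of the intersection form.
Thus $|\rho(M',\chi)-\rho(M,\chi)|\le2$, by (S4).
Moreover, $|\sign(A')-\sign(A)|\le2$, $\sum A_{ij}=0$ and $\sum A'_{ij}=l^2$.
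Now apply \eqref{CG} to $M$ and $M'$.
\end{proof}

A \emph{block crossing} of \emph{size} $a+b$ consists of a bundle of $a$ strands
passing over a bundle of $b$ strands. A \emph{pass} switches all its $ab$ crossings.

\begin{lemma}\label{Lpass}
A pass at a block crossing of size $k$ changes $\delta$ by $O(qk)$.
If one of the bundles consists of $q$ equally oriented strands, then the change is
$O(q^2)$, however large the other bundle is.
\end{lemma}

\begin{proof}
Suppose first that both bundles are neutral, with fluxes $l_1$ and $l_2$.
The pass has the same effect as a full twist of the union of the bundles together
with a full twist in the opposite direction of each of them.
By Lemma~\ref{Ltwist}, $\sigma_\theta$ changes by
\begin{align*}
 \mp\kappa\bigl((l_1+l_2)^2-l_1^2-l_2^2\bigr)+O(1)=\mp2\kappa l_1l_2+O(1),
\end{align*}
while the writhe changes by $\pm2l_1l_2$. Thus $\delta$ changes by $O(1)$.

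A general bundle can be divided as follows. Take the longest neutral initial part
(possibly empty), then a single strand, then the longest neutral initial part of the
rest, and so on. The fluxes of the parts preceding these neutral bundles are distinct
modulo $q$. Hence we obtain at most $q$ neutral bundles and at most $q-1$ single
strands.
Divide both bundles in this way. Then the pass consists of at most $qk$ passes between
nonempty neutral bundles and at most $qk$ switches of single crossings.
Each of these changes $\delta$ by $O(1)$.
If one bundle consists of $q$ equally oriented strands, then it is neutral, and at
most $q$ such passes and $q^2$ switches are needed.
\end{proof}

A \emph{permutation braid} is a braid in which any two strands cross at most once,
and at each crossing the strand coming from the right is on top.
It is determined, up to the braid relations, by its permutation \cite{EM}.
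When a braid is part of a link diagram, its strands may have arbitrary orientations.

\begin{lemma}\label{Lbraid}
Let $D[\beta]$ and $D[\beta']$ be oriented diagrams that agree outside a box, and
that inside the box consist of permutation braids $\beta$ and $\beta'$ on $k\ge2$
strands. Then $|\delta(D[\beta])-\delta(D[\beta'])|\le Cqk\log^2k$.
\end{lemma}

\begin{proof}
We first split off a closed braid, an argument familiar from \cite{GG2,Baader}.
The braid $\beta'':=(\beta')^{-1}\beta$ has the same orientations at both ends, and
thus an oriented closure $D''$.
Place $D''$ next to the $k$ strands leaving the box in $D[\beta']$, and join these
strands to the closing arcs, one by one, by $k$ planar saddle moves.
This gives $D[\beta'\beta'']$, which is regularly isotopic to $D[\beta]$. Hence
\begin{align}\label{split}
 \delta(D[\beta])=\delta(D[\beta'])+\delta(D'')+O(k).
\end{align}

Next, every permutation braid is a product of block crossings of total size
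$O(k\log^2k)$, by a divide-and-conquer sorting.
Call a strand \emph{left} if it ends in one of the first $\lfloor k/2\rfloor$
positions, and \emph{right} otherwise.
To bring the left strands before the right strands, keeping the order within each
class, do this recursively in each half of the positions, and then let the right
strands of the first half cross the left strands of the second half.
This uses block crossings of total size $O(k\log k)$.
Then sort each class recursively in the same way.
No two strands cross twice, so the product is the given permutation braid.

Drawing $\beta$ and $\beta'$ like this, we see that all crossings of $D''$ can be
switched by passes of total size $O(k\log^2k)$. This changes $\delta(D'')$ to
$-\delta(D'')$. Thus Lemma~\ref{Lpass} gives $2|\delta(D'')|\le Cqk\log^2k$, and the
result follows from \eqref{split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttop}]
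We begin by redrawing $G$. Shift each $\XX$-mark by $(-\frac14,-\frac14)$, so that the
$2n$ marks are linearly ordered by each coordinate; we call these the $x$-order and
the $y$-order. From each mark draw one ray upwards and one ray to the right, to the
boundary of a large square, with vertical rays passing over horizontal ones.
Two such hooks cross once if their marks are ordered differently by the two orders,
and otherwise not at all. The hooks thus form the permutation braid from the
$x$-order to the $y$-order.
Join the two ends in each column, and the two ends in each row, by small caps, and
call the resulting diagram $P(G)$.

The two rays and the cap in a column form an arc that has only overcrossings, and this
arc can be shortened to the segment between the two marks; similarly for the rows.
Hence $P(G)$ and $G$ represent the same link. A crossing of the hooks of $z$ and $z'$
has sign $\eps_z\eps_{z'}$, so, with the shifted coordinates,
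\begin{align}
 w(P(G))=\tfrac14\sum_{z\ne z'}\eps_z\eps_{z'}
 \bigl(1-\sgn(x_z-x_{z'})\sgn(y_z-y_{z'})\bigr).
\end{align}
Here $\sum_{z\ne z'}\eps_z\eps_{z'}=-2n$, and the shift matters only for two marks in
the same row or column. Thus $w(P(G))-Q(G)$ is local, and by Lemma~\ref{Llocal} so is
$\delta(P(G))-\delta(G)$. In both (i) and (ii), at most $k$ marks are moved.
It therefore suffices to estimate $\delta(P(G))-\delta(P(G'))$.

Suppose that $G$ and $G'$ differ only inside a rectangle $R$. Then the marks of each
type in $R$ occupy the same columns, and the same rows, in $G$ and in $G'$.
We go from the $x$-order to the $y$-order in three stages.
First, we reorder the marks in the columns of $R$ so that those below $R$ come first,
then those in $R$, and then those above $R$, each group keeping its $x$-order.
Secondly, we put the marks in $R$, which are now consecutive, in their $y$-order.
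Thirdly, we put all marks in their $y$-order.
A pair that is reversed at some stage is thereby put in its $y$-order, and it is never
reversed again. Hence the braid in $P(G)$ factors as $\beta_1\beta_R\beta_3$, where
$\beta_R$ is the permutation braid of the marks in $R$, acting on consecutive strands.
The factor $\beta_1$ depends on the marks in $R$ only through their set of
$x$-coordinates, and $\beta_3$ only through their set of $y$-coordinates.
Consequently, up to regular isotopy,
\begin{align}\label{factor}
 P(G)=D[\beta_R],\qquad P(G')=D[\beta'_R],
\end{align}
with the same oriented diagram outside the box.

\smallskip
(i): This follows from \eqref{factor} and Lemma~\ref{Lbraid}, since $k\le2n$.
(If $k\le1$, then $G=G'$.)

\smallskip
(ii): Let $R$ be the smallest rectangle containing the frame, and let $\mathcal M$ be
the set of marks in $R$ that are not moved.
Interchanging $G$ and $G'$ if necessary, we may assume that in $G$ the $q$ moved marks
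on the left are the lower ones.
Modify the $x$-order of the marks in $R$ by bringing the $q$ moved marks on the left
to the front and the $q$ moved marks on the right to the back.
Modify the $y$-order by bringing the $q$ lower moved marks to the front and the $q$
upper ones to the back.
Each moved mark passes at most $q$ marks in the $x$-order and at most $k$ marks in the
$y$-order, and $k\ge2q$. Thus we use $O(qk)$ adjacent transpositions, and they are at
the same positions for $G$ and $G'$.

An adjacent transposition in one of the two orders multiplies the permutation braid,
at the corresponding end, by a standard generator or its inverse.
Hence, at the cost of $O(qk)$ switches of crossings, we may replace $\beta_R$ and
$\beta_R'$ in \eqref{factor} by the permutation braids $\tilde\beta$ and
$\tilde\beta'$ of the modified orders, still with a common diagram outside the box.

Now $\tilde\beta$ is the permutation braid of $\mathcal M$, with a bundle of $q$
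straight strands on each side. All these $2q$ strands have the same orientation, since
the moved marks are of the same type.
The braid $\tilde\beta'$ is $\tilde\beta$ followed by three block crossings: the left
bundle crosses the bundle $\mathcal M$, then the two bundles of $q$ strands cross each
other, and then the bundle that started on the right crosses $\mathcal M$.
Smooth the $q^2$ crossings of the middle block crossing, which deletes it from the
braid. After a pass at one of the two remaining block crossings, these cancel, and we
are left with $\tilde\beta$.
By the second part of Lemma~\ref{Lpass}, these operations change $\delta$ by
$O(q^2)=O(qk)$.
\end{proof}

\section{Proof of Theorem~\ref{Tmain}}\label{Sproof}

It remains to prove \eqref{tmain1}, and it suffices to take $p=2\log n\ge2$.
We may assume $n\ge4q$. Indeed, there are at most $n^2$ crossings, so
$|w_n|\le n^2$ and, by smoothing all of them, $|\sigma_\theta|\le n^2$; hence
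\eqref{tmain1} is trivial when $n<4q$.

In both models we shall find a function $\Lambda$ with $\norm\Lambda_p\le C\log n$ such
that Theorem~\ref{Tconc} applies to $f/(Cq\log^2n)$, where $f$ is
$\sigma_\theta$ plus $\kappa$ times the writhe. This gives
\begin{align}\label{Xi}
 \norm{f-\E f}_p\le Cq^2\sqrt{pn}\,\log^4n\,(q+\log n)\le\Xi:=Cq^3n^{1/2}\log^6n .
\end{align}
Reversing the order of the rows gives the mirror image, and changes the sign of $f$.
Thus the unconditional mean of $f$ is 0.

\subsection{Grid knots}
Let first $\tau$ and $\nu$ be independent and uniform, and let
$f(\tau,\nu):=\delta(G(\tau,\nu))$. Taking the maximum over all rectangles, define
\begin{align}
 \Lambda(\tau,\nu):=\tfrac19\max_R\bigl(N_\nu(R)-8N_\tau(R)\bigr)\ge0.
\end{align}
This changes by at most 1 under a transposition of $\tau$.
The two counts are hypergeometric with the same mean, so \eqref{hyp} gives
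$\PP(\Lambda\ge t)\le2n^4e^{-t}$, and thus $\norm\Lambda_p\le C\log n$.
A rectangle or frame $S$ contains at most $9N_\tau(S)+18\Lambda$ marks of
$G(\tau,\nu)$. Hence, by Theorem~\ref{Ttop}, for each fixed $\nu$ the function
$f(\cdot,\nu)/(Cq\log^2n)$ satisfies the assumptions of Theorem~\ref{Tconc}.
Applying that theorem, and then taking the $L^p$-norm over $\nu$, we obtain
$\norm{f-\E(f\mid\nu)}_p\le\Xi$.

The same argument gives $\norm{f-\E(f\mid\tau)}_p\le\Xi$. Since $\tau$ and $\nu$ are
independent and $\E f=0$, the conditional expectation of $f-\E(f\mid\tau)$ given $\nu$
is $\E(f\mid\nu)$. Therefore $\norm{\E(f\mid\nu)}_p\le\Xi$, and
$\norm f_p\le2\Xi$.

Finally, the grid model is obtained by conditioning on $\nu^{-1}\tau$ being an
$n$-cycle. This event has probability $1/n$, so the conditioning increases the
$L^p$-norm by at most a factor $n^{1/p}=e^{1/2}$. This proves \eqref{tmain1} for the
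grid model.

\subsection{Petal knots}
Let $f(\tau):=\sigma_\theta(G_\tau)+\kappa\,\Uc(\tau)$, and define
\begin{align}
 \Lambda(\tau):=\tfrac19\max_{I,I',J}
 \bigl(N_\tau(I'\times J)-8N_\tau(I\times J)\bigr)\ge0,
\end{align}
where $J$ is an interval of rows, and $I$ and $I'$ are cyclic intervals of columns with
$|I'|\le2|I|$. Again $\Lambda$ changes by at most 1 under a transposition, and
\eqref{hyp} gives $\PP(\Lambda\ge t)\le2n^6e^{-t}$, so that
$\norm\Lambda_p\le C\log n$. Both $f$ and $\Lambda$ are invariant under cyclic shifts
of the columns.

Let $\tau$, $\tau'$ and $S=I\times J$ be as in (A) or (B); thus $J$ is an interval or a
union of two intervals. Put $k:=8N_\tau(S)+18\Lambda(\tau)$. Then
\begin{align}\label{kbound}
 N_\tau(I'\times J)\le k\qquad\text{for every cyclic interval $I'$ with }|I'|\le2|I|.
\end{align}
We claim that
\begin{align}\label{claim}
 |f(\tau)-f(\tau')|\le Cqk\log^2n .
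\end{align}
At most $2k$ marks of $G_\tau$ are moved. By Lemma~\ref{Llocal}, it therefore suffices
to prove the same bound for $|\delta(G_\tau)-\delta(G_{\tau'})|$, after any convenient
cyclic shift of the columns.

Suppose that $|I|\le m$. Shift so that $I$ begins with column 1; then $I+m$ is an
ordinary interval, disjoint from $I$. We go from $G_\tau$ to $G_{\tau'}$ by first
changing the $\XX$-marks in $I\times J$, and then making the same change to the
$\OO$-marks in $(I+m)\times J$. By \eqref{kbound}, applied to $I$ and $I\pm m$, each
of these two sets contains at most $2k$ marks when it is changed.
Thus two applications of Theorem~\ref{Ttop} give \eqref{claim}.

Suppose that $|I|>m$. Then $n\le2|I|$, and by \eqref{kbound} every grid diagram has
$2|J|=2N_\tau([n]\times J)\le2k$ marks in $[n]\times J$.
In case (A), $G_\tau$ and $G_{\tau'}$ differ only inside this rectangle, and
Theorem~\ref{Ttop}(i) applies.
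In case (B), since $4(q-1)<n$, we can shift so that $E$, $E'$, $E+m$ and $E'+m$ all are
ordinary intervals. Then $G_{\tau'}$ is obtained from $G_\tau$ by a $q$-exchange of
$\XX$-marks and a $q$-exchange of $\OO$-marks, both with frames contained in
$[n]\times J$, and Theorem~\ref{Ttop}(ii) applies.

This proves \eqref{claim}. Hence \eqref{Xi} holds, and since $\E f=0$, the proof of
Theorem~\ref{Tmain} is complete. \qed

\section{Open problems}\label{Sopen}

\subsection{The size of the error}
We have not tried to optimize the powers of $q$ and $\log n$ in \eqref{tmain1}, and we
have proved no lower bound.

\begin{problem}
What is the order of $\Var\bigl(\sigma(K_n)+\frac12w_n\bigr)$?
Is $\sigma(K_n)+\frac12w_n$ asymptotically normal?
\end{problem}

\subsection{Irrational arguments}
For irrational $\theta$, no bundle of equally oriented strands has $\omega^l=1$, and
our proof does not apply.

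\begin{problem}
Does \eqref{tmain2} hold for every $\theta\in(0,1)$, and even uniformly in $\theta$?
\end{problem}

\subsection{Other concordance invariants}
Rasmussen's invariant $s$ is also controlled by saddle moves, but we know of no
counterpart for it of the second part of Lemma~\ref{Lpass}.

\begin{problem}
Does $s(K_n)/n$ converge in distribution? Is $s(K_n)$ asymptotically a multiple of the
writhe?
\end{problem}

\appendix
\section{Proof of Theorem~\ref{Twrithe} for grid knots}\label{AA}

Let $x_i$ and $y_i$, $i\in\mathbb Z_n$, be independent and uniform on $(0,1)$.
Put $\XX$-marks at $(x_i,y_i)$ and $\OO$-marks at $(x_i,y_{i+1})$.
Replacing the coordinates by their ranks gives a uniformly random grid diagram of a
knot, and does not change the sum $Q$ in \eqref{Q}.
The terms in the last sum in \eqref{wQ} are bounded and have mean 0, and each is
independent of all but a bounded number of the others.
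Thus $\norm{w_n-Q}_2=O(n^{1/2})$, and it suffices to consider $Q$.

The signs $\eps_z$ add up to 0 in every row and every column. Hence $Q$ is unchanged if,
first in one factor of \eqref{Q} and then in the other, $\sgn(t)$ is replaced by
\begin{align}
 g(t):=\sgn(t)-2t=\sum_{k\ne0}\frac{e^{2\pi\ii kt}}{\pi\ii k},\qquad |t|<1.
\end{align}
Let $g_M$ be the sum over $0<|k|\le M$, and define $Q_M$ as $Q$, with $g_M$ instead
of $g$. Since $g(0)=g_M(0)=0$, only pairs of marks in different rows and different
columns contribute to $Q-Q_M$. Such a term is a function of four of our independent
variables, and its integral over any one of them vanishes.
Hence two terms are orthogonal unless they involve the same four variables, and each
set of four variables occurs a bounded number of times. Consequently,
\begin{align}\label{trunc}
 \sup_n n^{-1}\norm{Q-Q_M}_2\le C\norm{g-g_M}_{L^2(0,1)}\to0
 \qquad\text{as }M\to\infty.
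\end{align}

Expanding $g_M$, we have
\begin{align}
 Q_M=\frac1{2\pi^2}\sum_{k,l=1}^M\frac{|Z_{k,l}|^2-|Z_{k,-l}|^2}{kl},
 \quad
 Z_{k,l}:=\sum_{j\in\mathbb Z_n}e^{2\pi\ii kx_j}
 \bigl(e^{2\pi\ii ly_j}-e^{2\pi\ii ly_{j+1}}\bigr).
\end{align}
For $k,k'\ge1$ and $l,l'\ne0$, we have $\E Z_{k,l}=0$, $\E[Z_{k,l}Z_{k',l'}]=0$ and
$\E[Z_{k,l}\overline{Z_{k',l'}}]=2n\,\mathbf 1\{k=k',\,l=l'\}$.
If one term is dropped, the summands form a stationary $1$-dependent sequence.
By the central limit theorem for such sequences, the variables $Z_{k,l}/\sqrt{2n}$
converge jointly to independent standard complex normal variables.
Their squared moduli are independent standard exponential variables, and the
difference of two of these is a Laplace variable. Thus, for fixed $M$,
\begin{align}\label{QM}
 n^{-1}Q_M\dto\sum_{k,l=1}^M\frac{L_{kl}}{\pi^2kl}.
\end{align}
The first two moments converge too, since $\norm{Z_{k,l}}_8=O(n^{1/2})$.
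By \eqref{trunc}, \eqref{QM} and \cite[Theorem 4.2]{Billingsley}, we obtain
$Q/n\dto\Wg$, and \eqref{trunc} shows that the convergence of the first two moments
is preserved. \qed

\end{document}
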